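\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\wid}{\mathrm{w}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Planelike minimizers with rough kernels and degenerate wells]{Planelike minimizers of nonlocal Ginzburg-Landau energies with rough kernels and degenerate wells}
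\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a nonlocal phase transition energy of order $s\in(0,1)$ in a medium of period $\tau$. In every direction, we find a minimizer whose interface is confined to a strip of width at most linear in $\tau$.

The kernel is only measurable. The potential may be discontinuous or arbitrarily flat at its wells: it suffices that it be monotone near them, or of product form. We also find the sharp relation between the period and the range of the interactions.

Some condition on the potential is necessary. Without one, the width can be as large as $\tau^{n/(2s)}$ up to logarithms, and this exponent is optimal for $s\le 1/2$.

The positive results come from new density estimates, proved without barriers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Ginzburg-Landau energy balances two effects. A double-well potential drives a state parameter towards the pure phases $\pm1$, and an interaction term, here of long range, penalizes its oscillations. In a periodic medium one cannot expect the interface between the phases to be flat. The natural substitute for a flat interface is a \emph{planelike} minimizer, whose transition takes place within a strip of prescribed direction.

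The subject of this paper is the width of that strip as a function of the period $\tau$. A bound linear in $\tau$ is the one that survives in the sharp interface limit.

Cozzi and Valdinoci constructed planelike minimizers for $\tau=1$ in~\cite{CV17}, under very mild assumptions. In~\cite{CV18} they obtained the linear bound, under three additional hypotheses: the kernel is regular when $s\ge1/2$, the wells are nondegenerate, and the interactions are elliptic up to distance $\tau$. We remove the first hypothesis, reduce the second to a qualitative condition, and replace the third with a sharp one. We then show by examples that neither of the two remaining conditions can be dropped.
\medskip

We now fix the setting. Throughout, $n\ge2$ and $s\in(0,1)$. For $\Omega\subset\R^n$, let $\CC_\Omega:=\R^{2n}\setminus(\R^n\setminus\Omega)^2$ and
\[
\E(u;\Omega):=\frac12\iint_{\CC_\Omega}|u(x)-u(y)|^2K(x,y)\,dx\,dy+\int_\Omega W(x,u(x))\,dx .
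\]
The kernel is measurable and, for some $\Lambda\ge\lambda>0$ and $\xi\ge1$,
\begin{equation}\label{K}\tag{K}
K(x,y)=K(y,x),\qquad \frac{\lambda\,\chi_{(0,\xi)}(|x-y|)}{|x-y|^{n+2s}}\le K(x,y)\le\frac{\Lambda}{|x-y|^{n+2s}} .
\end{equation}
The potential is a Borel function, lower semicontinuous in its second variable. For some $\kappa\in(0,1)$ and some positive non-increasing function $\gamma$ on $[0,1)$, it satisfies
\begin{equation}\label{W}\tag{W}
0\le W\le\kappa^{-1},\qquad W(x,r)\ge\gamma(|r|)\ \mbox{ if }|r|<1,\qquad W(x,r)=0\ \mbox{ if }|r|\ge1 .
\end{equation}
Setting $W=0$ for $|r|>1$ is a normalization. Truncating a competitor at $\pm1$ does not increase its energy, so all non-negative extensions of $W$ have the same minimizers with values in $[-1,1]$. The medium has period $\tau>0$ if
\begin{equation}\label{Per}\tag{Per}
K(x+k,y+k)=K(x,y)\quad\mbox{and}\quad W(x+k,r)=W(x,r)\qquad\mbox{for all }k\in\tau\Z^n .
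\end{equation}
A quantity is \emph{universal} if it depends only on $n,s,\lambda,\Lambda,\kappa$ and $\gamma$.

For the linear bound we shall ask for \emph{one} of the following two conditions:
\begin{gather}
W(x,\cdot)\mbox{ is non-decreasing on }[-1,-1+\kappa]\mbox{ and non-increasing on }[1-\kappa,1];\label{M}\tag{M}\\
W(x,r)=q(x)\,W_0(r),\quad\mbox{with }\kappa\le q\le\kappa^{-1}.\label{P}\tag{P}
\end{gather}
Neither involves regularity or a rate of growth. For example, on $(-1,1)$ one may take $(1-r^2)^{d(x)}$ with any bounded $d\ge0$, or $q(x)e^{-1/(1-r^2)}$, or $q(x)W_0(r)$ with $W_0$ having infinitely many local minima near $\pm1$.

The energy of an interface in a ball of radius $r$ is of order $r^{n-1}\Psi(r)$, where
\[
\Psi(r):=\int_{1/2}^{\max\{r,1\}}t^{-2s}\,dt .
\]
For $r\ge1$, this is comparable to $r^{1-2s}$ if $s<1/2$, to $\log(2r)$ if $s=1/2$, and to $1$ if $s>1/2$.

\begin{definition}
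A function $u:\R^n\to[-1,1]$ is a \emph{minimizer} in a bounded open set $\Omega$ if $\E(u;\Omega)$ is finite and $\E(u;\Omega)\le\E(w;\Omega)$ whenever $w=u$ outside $\Omega$. It is a \emph{class~A minimizer} if this holds for every such $\Omega$. It is \emph{nontrivial} if it is not one of the constants $\pm1$.
\end{definition}

\begin{definition}
Let $\omega$ be a unit vector. A function $u$ is \emph{Birkhoff} in the direction $\omega$ if $u(\cdot+k)\le u$ for every $k\in\tau\Z^n$ with $\omega\cdot k>0$. For $\theta\in(0,1)$, the \emph{width} of $u$ is
\[
\wid_\theta(u,\omega):=\inf\big\{b-a\,:\,u>\theta\mbox{ on }\{\omega\cdot x<a\},\ u<-\theta\mbox{ on }\{\omega\cdot x>b\}\big\},
\]
with $\inf\varnothing=+\infty$. We call $\omega$ \emph{rational} if it is parallel to a vector of $\Z^n$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{K}, \eqref{W} and \eqref{Per}, and let $\omega$ be a unit vector.
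\begin{enumerate}[$(i)$]
\item There is a nontrivial class~A minimizer $u$ that is Birkhoff in the direction $\omega$ and satisfies $u(\cdot+k)=u$ for all $k\in\tau\Z^n$ with $\omega\cdot k=0$. If $\omega$ is not rational, $u$ is the locally uniform limit of such minimizers with rational directions.
\item Assume also \eqref{M} or \eqref{P}, and that, for some $\Theta\ge1$,
\begin{equation}\label{range}
\Psi(\tau)\le\Theta\,\Psi(\xi).
\end{equation}
Then every nontrivial class~A minimizer $u$ that is Birkhoff in the direction $\omega$ satisfies
\begin{equation}\label{width}
\wid_\theta(u,\omega)\le M_0\,\tau+M_\theta\qquad\mbox{for all }\theta\in(0,1).
\end{equation}
Here $M_0$ depends only on $\Theta$ and universal quantities, and $M_\theta$ depends also on $\theta$.
\end{enumerate}
\end{theorem}

Let us compare this with~\cite[Theorem~1.4]{CV18}, which it contains up to a lattice translation.
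\begin{enumerate}[$\bullet$]
\item For $s\ge1/2$, that theorem assumes $|K(x,x+h)-K(x,x-h)|\le\Gamma|h|^{-n-1+\nu}$, with $\nu\in(0,1)$. No such condition is needed here.
\item It assumes that $W$ is $C^1$ in $r$ and that $W(x,r')-W(x,r)\ge\kappa(1+r)(r'-r)+\kappa(r'-r)^2$ for $-1\le r\le r'\le-1+\kappa$, and likewise near $1$. This implies~\eqref{M}. For potentials of product form, we need no condition at the wells.
\item It assumes $\xi=\tau\ge1$. Condition~\eqref{range} always holds, with a universal $\Theta$, if $s>1/2$. If $s=1/2$, it only asks that $\xi$ be at least a small power of $\tau$. If $s<1/2$, it asks that $\xi\ge c\tau$.
\item In~\eqref{width} the coefficient of $\tau$ does not depend on $\theta$, and the bound holds for all nontrivial Birkhoff minimizers.
\end{enumerate}
If the potential is multiplied by $\varepsilon^{-2s}$, with $0<\varepsilon\le\xi$, the change of variables $x\mapsto x/\varepsilon$ turns \eqref{width} into $\wid_\theta\le M_0\tau+M_\theta\varepsilon$, valid when $\Psi(\tau/\varepsilon)\le\Theta\Psi(\xi/\varepsilon)$. This extends~\cite[Theorem~1.5]{CV18} in the same way.
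\medskip

It is natural to ask whether the linear bound holds under the hypotheses of~\cite{CV17} alone, that is, with none of \eqref{M}, \eqref{P} and \eqref{range}. In that generality we have a polynomial bound.

\begin{proposition}\label{poly}
Assume \eqref{K}, \eqref{W} and \eqref{Per}, and set $\bar\tau:=\max\{\tau,1\}$. Every nontrivial class~A minimizer $u$ that is Birkhoff in the direction $\omega$ satisfies
\[
\wid_\theta(u,\omega)\le C_\theta\begin{cases}\bar\tau^{\,n/(2s)}&\mbox{if }s<1/2,\\ \bar\tau^{\,n}\log(2\bar\tau)&\mbox{if }s=1/2,\\ \bar\tau^{\,n}&\mbox{if }s>1/2,\end{cases}
\]
with $C_\theta$ depending only on $\theta$ and universal quantities.
\end{proposition}

The answer to the question is negative, for two independent reasons.

\begin{theorem}\label{sharp}
\begin{enumerate}[$(i)$]
\item Let $s\in(0,1)$ and $K(x,y)=|x-y|^{-n-2s}$. There are $\kappa$, $\gamma$ and $C$, depending only on $n$ and $s$, with the following property. For every large $\tau$ there is a potential satisfying \eqref{W} and \eqref{Per}, smooth in $r$ and with $|W_r|\le\kappa^{-1}$, such that
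\[
\wid_{1/2}(u,\omega)\ge\tau^{n/(2s)}(\log\tau)^{-C}
\]
for every class~A minimizer $u$ and every $\omega$.
\item Let $s\in(0,1/2]$ and $W(x,r)=(1-r^2)_+^2$. For every $N\in\N$ there is $\Theta_N$ with the following property. Whenever $\Psi(\tau)\ge\Theta_N\Psi(\xi)$, there is a kernel satisfying \eqref{K} and \eqref{Per}, with $\lambda=\Lambda=1$, such that $\wid_{1/2}(u,e_1)\ge N\tau$ for every class~A minimizer $u$.
\end{enumerate}
\end{theorem}

Thus \eqref{range} is exactly the relation between $\xi$ and $\tau$ under which a uniform linear bound holds. Moreover, Proposition~\ref{poly} is optimal up to logarithms when $s\le1/2$. For $s>1/2$ we do not determine the best exponent in Proposition~\ref{poly}, which lies between $n/(2s)$ and $n$.

The theory of planelike minimizers goes back to Moser~\cite{M86} for variational problems on tori, to Caffarelli and de la Llave~\cite{CdlL01} for perimeters, and to Valdinoci~\cite{V04} for local phase transitions. Other nonlocal models are treated in~\cite{P17,DNVV26}. For differentiable potentials, Theorem~\ref{main}$(i)$ is in substance contained in~\cite{CV17}, and it is observed in~\cite{C17} that the construction extends to less regular ones. We give a short proof along the same lines, for completeness.
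\medskip

As in~\cite{CV18}, the linear bound rests on density estimates, and this is where most of our work lies. We write $Q_r(x):=x+(-r,r)^n$ and $Q_r:=Q_r(0)$. No periodicity is assumed in the next statement.

\begin{theorem}\label{dens}
Assume \eqref{K}, \eqref{W} and one of \eqref{M}, \eqref{P}. Let $\Theta\ge1$ and $\theta\in(0,1)$. There are $c_0>0$, depending only on $\Theta$ and universal quantities, and $R_\theta\ge1$, depending also on $\theta$, such that the following holds. Let $u$ be a minimizer in $Q_R(x_0)$, with $R\ge R_\theta$ and $\Psi(R)\le\Theta\Psi(\xi)$. Then
\begin{align*}
u(x_0)\ge-\theta\quad&\Longrightarrow\quad|\{u>\theta\}\cap Q_R(x_0)|\ge c_0R^n,\\
u(x_0)\le\theta\quad&\Longrightarrow\quad|\{u<-\theta\}\cap Q_R(x_0)|\ge c_0R^n .
\end{align*}
\end{theorem}

Estimates of this type are due to Caffarelli and C\'ordoba~\cite{CC95} and, for the fractional Laplacian, to Savin and Valdinoci~\cite{SV14}. Wells of polynomial degeneracy were treated for local energies in~\cite{DFV18,SZ26}, and with rough coefficients in~\cite{Z25} for $p$-growth with $p<n/(n-1)$. The closest nonlocal results, besides~\cite{CV18}, are those of Dipierro, Farina, Giacomin and Valdinoci~\cite{DFGV25a,DFGV25b}. They concern the kernel $|x-y|^{-n-sp}$ and potentials independent of $x$, with polynomial growth and a quantitative monotonicity near the well. Those papers also cover $p\ne2$ and the limit $s\to1$, which we do not consider.

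The nonlocal proofs just mentioned use pointwise barriers, and this is the source of the restrictions on $K$ and $W$. Our argument has two steps and uses only energy comparisons. First, if one phase has small density in $Q_R$, then it has small density in every cube of a fixed large size inside $Q_{R/2}$. This step needs nothing but~\eqref{K} and~\eqref{W}; compare~\cite[Theorem~1.1]{SZ26}, where densities are compared at large scales in the local case. It yields a Poincar\'e inequality for $(u-t)_+$ with a constant independent of the size of the domain. In the second step, this inequality replaces the nondegeneracy of the wells and forces $(u-t)_+$ to be small. We borrow two devices: averaging over the radius of the competitor, as in~\cite{SZ26}, and folding the competitor back to the well, as in the cut-off lemma of Alikakos and Fusco~\cite{AF15}.
\medskip

Section~\ref{secaux} collects the basic tools. Theorem~\ref{dens} is proved in Section~\ref{secdens}, Theorem~\ref{main} and Proposition~\ref{poly} in Section~\ref{secmain}, and Theorem~\ref{sharp} in Section~\ref{secsharp}.

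\section{Some auxiliary results}\label{secaux}

In this section we assume only \eqref{K} and \eqref{W}. We write $Df=Df(x,y):=f(x)-f(y)$ and
\begin{gather*}
\K(u;A,B):=\frac12\int_A\int_B|Du|^2K,\qquad \K(u;\Omega):=\frac12\iint_{\CC_\Omega}|Du|^2K,\\
\PP(u;A):=\int_AW(x,u)\,dx,\qquad \I(u;A):=\K(u;A,A)+\PP(u;A).
\end{gather*}
The interior energy $\I(u;\cdot)$ is superadditive on disjoint sets. A minimizer in $\Omega$ is a minimizer in every open subset of $\Omega$. Unless stated otherwise, $C$ and $c$ denote positive universal constants.

From the definition of $\Psi$ we have $\Psi(r)/r\to0$ as $r\to\infty$ and, for $r,N\ge1$,
\begin{equation}\label{Psi}
r^{1-2s}\le2\Psi(r),\qquad \Psi(Nr)\le C\,\Psi(N)\Psi(r).
\end{equation}
For $\ell\ge1$ we set
\begin{equation}\label{J}
J_\ell(h):=\frac{\min\{|h|^2,|h|,\ell\}}{\ell\,|h|^{n+2s}},\qquad\mbox{so that}\qquad\int_{\R^n}J_\ell\le C\,\frac{\Psi(\ell)}{\ell}.
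\end{equation}

The only regularity result we need is a special case of~\cite[Theorem~2.4]{C17}, which applies to measurable kernels and bounded, possibly discontinuous, potentials.

\begin{lemma}[\cite{C17}]\label{holder}
There is a universal $\beta\in(0,1)$ such that every minimizer $u$ in $Q_2(x_0)$ satisfies $\|u\|_{C^\beta(Q_1(x_0))}\le C$.
\end{lemma}

Next come a Poincar\'e and an isoperimetric inequality, both obtained by the usual chaining argument. They involve only the values of $K$ on $A\times A$.

\begin{lemma}\label{poinc}
Let $A$ be a bounded open convex set of diameter $d\ge1$.
\begin{enumerate}[$(i)$]
\item If $f$ is bounded and vanishes on at least half of $A$, then
\[
\int_Af^2\le C\,d^{\,n+2}|A|^{-1}\,\K(f;A,A).
\]
\item For every measurable $u:A\to[-1,1]$,
\[
\min\big\{|A\cap\{u>0\}|,\,|A\cap\{u\le0\}|\big\}\le\frac{C\,d^{\,n+1}}{|A|\,\Psi(\min\{d,\xi\})}\,\I(u;A).
\]
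\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in\{1,2\}$ and $N\in\N$. Write $y=x+Nh$ and split the segment $[x,y]\subset A$ into $N$ equal parts. This gives
\begin{equation}\label{chain}
\iint_{A\times A}|Df|^p\le N^{n+p}\iint_{A\times A,\ |x-y|<d/N}|Df|^p .
\end{equation}
For $(i)$, take $p=2$ and $N=\lceil d\rceil$, and note that the left-hand side is at least $\frac12|A|\int_Af^2$.

For $(ii)$, let $\mu$ be the minimum in question, $f:=\chi_{\{u>0\}}$ and $Z:=A\cap\{|u|<1/2\}$. Then $\iint_{A\times A}|Df|\ge\mu|A|$ and $|Df|\le|Du|^2+\chi_Z(x)+\chi_Z(y)$. For $0<t<d$, we use \eqref{chain} with $p=1$ and $N=\lceil d/t\rceil\le2d/t$ to get
\[
\mu|A|\Big(\frac{t}{2d}\Big)^{n+1}\le\iint_{A\times A,\ |x-y|<t}|Du|^2+Ct^n|Z| .
\]
Multiply by $t^{-n-1-2s}$ and integrate over $1/2<t<\min\{d,\xi\}$. The right-hand side becomes at most $C\K(u;A,A)+C|Z|$, and $|Z|\le\PP(u;A)/\gamma(1/2)$.
\end{proof}

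We shall use the cut-off functions
\[
\phi_r(x):=2\min\{1,(|x|_\infty-r)_+\},
\]
which vanish in $Q_r$ and equal $2$ outside $Q_{r+1}$. They satisfy
\begin{equation}\label{phir}
|D\phi_r|\le2\min\{1,|x-y|\},\qquad\int_\R|D\phi_r|\,dr\le2|x-y| .
\end{equation}
The next lemma is an energy estimate whose right-hand side is \emph{linear} in $(u-t)_+$.

\begin{lemma}\label{linear}
Let $\ell\ge1$ and let $u$ be a minimizer in $Q_{3\ell}$. Let $t\in[-1,0]$ and $v:=(u-t)_+$. Then
\begin{equation}\label{lin}
\frac1\ell\int_\ell^{2\ell}\bigg\{\frac12\K(v;Q_r,Q_r)+\int_{Q_r\cap\{u>t\}}\big(W(x,u)-W(x,t)\big)\,dx\bigg\}\,dr\le C\,\frac{\Psi(\ell)}{\ell}\int_{Q_{3\ell}}v .
\end{equation}
In particular, taking $t=-1$,
\begin{equation}\label{en}
\I(u;Q_\ell)\le C\,\frac{\Psi(\ell)}{\ell}\int_{Q_{3\ell}}(1+u)\le C\ell^{n-1}\Psi(\ell).
\end{equation}
\end{lemma}

\begin{proof}
For $r\in[\ell,2\ell]$, let $z:=(v-\phi_r)_+$ and $w:=u-z=\min\{u,t+\phi_r\}$. Then $z=v$ in $Q_r$ and $z=0$ outside $Q_{3\ell}$. Define
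\[
e_r(x,y):=2|D\phi_r|\min\{|D\phi_r|,v(x)\}\,\chi_{\{\phi_r<v\}}(x).
\]
Suppose $Dz>0$. Then $z(x)>0$, so $w(x)=t+\phi_r(x)$ and $Dw\ge D\phi_r$. Since also $Dz\le v(x)$, we get $\frac12|Dz|^2+2\,Dw\,Dz\ge-e_r(x,y)$. The case $Dz<0$ is symmetric. Hence, for all $x$ and $y$,
\[
|Dw|^2+\tfrac12|Dz|^2\le|Du|^2+e_r(x,y)+e_r(y,x).
\]
We integrate against $K/2$ and use the minimality of $u$. The expression in braces in \eqref{lin} is then at most
\begin{equation}\label{lin2}
\int_{Q_{3\ell}}\int_{\R^n}e_r(x,y)K(x,y)\,dy\,dx+\kappa^{-1}\big|\{\phi_r<v\}\setminus Q_r\big| .
\end{equation}

It remains to average in $r$. A point $x$ belongs to $\{\phi_r<v\}\setminus Q_r$ only if $x\in Q_{3\ell}$ and $|x|_\infty-v(x)/2<r\le|x|_\infty$. So the second term of \eqref{lin2} has average at most $C\ell^{-1}\int_{Q_{3\ell}}v$. For the first term, we claim that, with $h:=x-y$,
\[
\int_\ell^{2\ell}e_r(x,y)\,dr\le C\,v(x)\min\{|h|^2,|h|,\ell\}.
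\]
The bounds by $|h|$ and $\ell$ follow from \eqref{phir}. For the bound by $|h|^2$, note that $e_r\le8|h|\min\{|h|,v(x)\}$. Moreover $e_r=0$ unless $|x|_\infty-v(x)/2<r<|x|_\infty+|h|$, and this interval has length at most $2\max\{|h|,v(x)\}$. The claim follows, and \eqref{J} gives \eqref{lin}.
\end{proof}

We also need a cut-off with a quadratic error.

\begin{lemma}\label{quad}
Let $\alpha:\R^n\to[0,\pi/2]$ and $\eta:=\sin^2\alpha$. For every real function $f$,
\begin{equation}\label{q1}
D(\eta f)\,D((1-\eta)f)\ge-|f(x)f(y)|\,|D\alpha|^2 .
\end{equation}
If $v=(u-t)_+$, $\mu>0$ and $w=u-\mu\eta v$, then
\begin{equation}\label{q2}
|Dw|^2+\mu(2-\mu)|D(\eta v)|^2\le|Du|^2+2\mu\,v(x)v(y)|D\alpha|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side of \eqref{q1} equals $|D(f\sin\alpha\cos\alpha)|^2-f(x)f(y)\sin^2(D\alpha)$, which proves \eqref{q1}. The functions $(t-u)_+$ and $\eta v$ are non-negative and their product is zero. Therefore
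\[
Du\,D(\eta v)\ge Dv\,D(\eta v)\ge|D(\eta v)|^2-v(x)v(y)|D\alpha|^2 .
\]
Inserting this in $|Du|^2-|Dw|^2=2\mu\,Du\,D(\eta v)-\mu^2|D(\eta v)|^2$ gives \eqref{q2}.
\end{proof}

We close the section with a compactness result.

\begin{lemma}\label{compact}
Let $\varrho_j\in[1,\infty]$ tend to $\infty$. Let $u_j$ be a class~A minimizer for the kernel $K\chi_{\{|x-y|<\varrho_j\}}$ and the potential $W$. Then a subsequence of $u_j$ converges locally uniformly to a class~A minimizer of $\E$.
\end{lemma}

\begin{proof}
By Lemma~\ref{holder}, we may assume that $u_j\to u$ locally uniformly. By \eqref{en} and the upper bound in \eqref{K}, $\K(u_j;\Omega)$ is bounded for every bounded $\Omega$. So $u$ has locally finite energy.

Let $w:\R^n\to[-1,1]$ agree with $u$ outside $Q_r$ and have finite energy in $Q_r$. Fix $\epsilon>0$, put $\Omega:=Q_{r+\epsilon}$, and take a Lipschitz $\alpha$ such that $\eta=\sin^2\alpha$ equals $1$ in $Q_r$ and $0$ outside $\Omega$. Set $f_j:=u-u_j$ and $w_j:=w-(1-\eta)f_j$. Then $w_j=u_j$ outside $\Omega$. Truncating the kernel changes the energies by $O(\varrho_j^{-2s})$, so
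\[
\E(u_j;\Omega)\le\E(w_j;\Omega)+o(1).
\]
By \eqref{q1} and dominated convergence, $\K((1-\eta)f_j;\Omega)\le\K(f_j;\Omega)+o(1)$. Hence $Df_j$ and $D((1-\eta)f_j)$ are bounded in $L^2(\CC_\Omega,K\,dx\,dy)$. They tend to zero pointwise, and thus weakly. Expanding the squares,
\[
\K(w_j;\Omega)-\K(u_j;\Omega)\le\K(w;\Omega)-\K(u;\Omega)+o(1)=\K(w;Q_r)-\K(u;Q_r)+o(1).
\]
Also, $\PP(w_j;\Omega)\le\PP(w;Q_r)+\kappa^{-1}|\Omega\setminus Q_r|$, and $\liminf\PP(u_j;\Omega)\ge\PP(u;Q_r)$ by Fatou's lemma. Letting $j\to\infty$ and then $\epsilon\to0$, we find $\E(u;Q_r)\le\E(w;Q_r)$.
\end{proof}

\section{Density estimates. Proof of Theorem~\ref{dens}}\label{secdens}

In this section all constants may also depend on $\Theta$. The first step does not use \eqref{M} or \eqref{P}.

\begin{proposition}\label{thin}
There is $c_1>0$ and, for every $\delta\in(0,1)$, there are $\ell_\delta,\bar R_\delta,C_\delta\ge1$, such that the following holds. Let $u$ be a minimizer in $Q_R$, with $R\ge\bar R_\delta$, $\Psi(R)\le\Theta\Psi(\xi)$ and
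\begin{equation}\label{small}
|\{u>0\}\cap Q_R|\le c_1R^n .
\end{equation}
Then $f:=(u+1-\delta)_+$ satisfies
\begin{equation}\label{gap}
\int_{Q_r}f^2\le C_\delta\,\K(f;Q_r,Q_r)\qquad\mbox{for all }r\in[\ell_\delta,R/2].
\end{equation}
\end{proposition}

\begin{proof}
Fix $x\in Q_{R/2}$. For $1\le\ell\le R/6$ we have $Q_{3\ell}(x)\subset Q_R$. Let $m(\ell)$ be the mean value of $1+u$ on $Q_\ell(x)$. For every $\delta'\in(0,1)$, estimate \eqref{en} shows that $\{|u|<1-\delta'\}$ occupies a fraction at most $C\Psi(\ell)/(\ell\gamma(1-\delta'))$ of $Q_\ell(x)$. Consequently, there is a universal non-increasing function $\epsilon(\ell)$, tending to zero as $\ell\to\infty$, such that
\begin{equation}\label{mean}
m(\ell)\le2\,\frac{|\{u>0\}\cap Q_\ell(x)|}{|Q_\ell|}+\epsilon(\ell).
\end{equation}

Let $N\in\N$, to be chosen, and $m_0:=\frac12(3N)^{-n}$. Suppose that $N\le\ell\le R/6$ and $m(3\ell)\le m_0$. Divide $Q_\ell(x)$ into $N^n$ equal cubes. The set $\{u>0\}$ occupies at most half of each of them. Moreover $\Psi(\ell/N)\le\Theta\Psi(\min\{\ell/N,\xi\})$. We apply Lemma~\ref{poinc}$(ii)$ in each cube, sum, and use \eqref{en} and \eqref{Psi}:
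\[
|\{u>0\}\cap Q_\ell(x)|\le C\,\frac{\ell/N}{\Psi(\ell/N)}\,\I(u;Q_\ell(x))\le C\,\frac{\Psi(N)}{N}\,m(3\ell)\,|Q_\ell| .
\]
Fix $N$ so that the last factor $C\Psi(N)/N$ is at most $1/4$. By \eqref{mean},
\begin{equation}\label{decay}
m(3\ell)\le m_0\quad\Longrightarrow\quad m(\ell)\le\tfrac12m(3\ell)+\epsilon(\ell).
\end{equation}

Choose $\bar\ell\ge N$ with $\epsilon(\bar\ell)\le m_0/2$, and let $c_1:=3^{-n}m_0/4$. Put $r_j:=3^{-j}R/6$. If $r_0\ge\bar\ell$, then \eqref{small} and \eqref{mean} give $m(r_0)\le m_0$. By \eqref{decay} and induction,
\[
m(r_j)\le m_0\quad\mbox{and}\quad m(r_j)\le2^{-j}+2\epsilon(r_j)\qquad\mbox{as long as }r_j\ge\bar\ell .
\]
Now pick $\ell_\delta\ge\bar\ell$ with $8\cdot3^n\epsilon(\ell_\delta)\le\delta$. Given $\ell\in[\ell_\delta,2\ell_\delta]$, let $j$ be such that $r_{j+1}<\ell\le r_j$. If $\bar R_\delta$ is large, so is $j$, and
\[
m(\ell)\le3^nm(r_j)\le3^n2^{-j}+\delta/4\le\delta/2 .
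\]
Hence $f$ vanishes on at least half of $Q_\ell(x)$, for all $x\in Q_{R/2}$ and $\ell\in[\ell_\delta,2\ell_\delta]$. Every $Q_r$ with $r\in[\ell_\delta,R/2]$ is tiled by cubes of this kind. Summing Lemma~\ref{poinc}$(i)$ over the tiles gives \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dens}]
The hypotheses are preserved when $u$ and $W(x,r)$ are replaced by $-u$ and $W(x,-r)$. So it suffices to prove the first implication, with $x_0=0$. We show that \eqref{small} is incompatible with $u(0)\ge-\theta$ when $R$ is large. This is enough. Indeed, we can apply it in $Q_{R/3}$, where by \eqref{en} the set $\{|u|\le\theta\}$ has measure at most $CR^{n-1}\Psi(R)/\gamma(\theta)=o(R^n)$.

Assume then \eqref{small}, with $R$ large. From now on constants may depend on $\theta$, but not on $R$. We claim that there are $t\in[-1,-1+(1-\theta)/2]$, $p\in\{1,2\}$ and $\ell_*\ge1$ such that, with $v:=(u-t)_+$ and $F:=v^p$,
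\begin{equation}\label{key}
\int_{Q_\ell}F\le C\,\frac{\Psi(\ell)}{\ell}\int_{Q_{6\ell}}F+C\ell^n\int_{\R^n\setminus Q_{6\ell}}\frac{F(y)}{|y|^{n+2s}}\,dy\qquad\mbox{for }\ell_*\le\ell\le R/4 .
\end{equation}

\emph{Proof of \eqref{key} under \eqref{M}.} Let $\delta:=\min\{\kappa/3,(1-\theta)/2\}$, $t:=-1+\delta$, $p:=2$ and $\ell_*:=\ell_\delta$. For $r\in[\ell,2\ell]$, let $\alpha_r:=\frac\pi4(2-\phi_r)$ and consider the competitor
\[
w:=u-\tfrac32\,v\sin^2\alpha_r .
\]
It agrees with $u$ outside $Q_{r+1}$. Where $u\le-1+\kappa$, we have $W(x,w)\le W(x,u)$, by \eqref{M} and since $w\le u$. Where $u>-1+\kappa$, we have $v>2\delta$. At such points of $Q_r$ we get $w=t-v/2<-1$, so $W(x,w)=0$. At such points of $Q_{r+1}\setminus Q_r$ we simply use $W(x,w)\le\kappa^{-1}\le Cv^2$. Thus \eqref{q2} with $\mu=3/2$ and the minimality of $u$ give
\[
\K(v;Q_r,Q_r)\le C\int_{Q_{r+1}\setminus Q_r}v^2+C\iint_{\R^{2n}}v(x)v(y)|D\alpha_r|^2K .
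\]
By \eqref{gap}, the left-hand side is at least $c\int_{Q_\ell}v^2$. We average in $r$, using \eqref{phir} and the fact that $D\alpha_r=0$ unless $x$ or $y$ lies in $Q_{3\ell}$. We obtain
\[
\int_{Q_\ell}v^2\le\frac C\ell\int_{Q_{3\ell}}v^2+C\int_{Q_{3\ell}}\int_{\R^n}\big(v(x)^2+v(y)^2\big)J_\ell(x-y)\,dy\,dx .
\]
For $x\in Q_{3\ell}$ and $y\notin Q_{6\ell}$ we have $J_\ell(x-y)\le C|y|^{-n-2s}$. Together with \eqref{J}, this gives \eqref{key}.

\emph{Proof of \eqref{key} under \eqref{P}.} We use \eqref{gap} with $\delta=1/2$. For every $t\le-1/2$ we have $|D(u+1/2)_+|\le|Dv|$. Hence
\begin{equation}\label{absorb}
|\{u>0\}\cap Q_r|\le C_1\K(v;Q_r,Q_r)\qquad\mbox{for }r\in[\ell_*,R/2],
\end{equation}
where $\ell_*:=\ell_{1/2}$ and $C_1:=4C_{1/2}$ do not depend on $t$. Set
\[
\delta:=\frac{1-\theta}2,\qquad\nu:=\min\Big\{\frac{\kappa\,\gamma(1-\delta)}2,\ \frac{\kappa}{4C_1}\Big\}.
\]
Let $t$ be a minimum point on $[-1,0]$ of the lower semicontinuous function $\varsigma\mapsto W_0(\varsigma)-\nu\varsigma$. Comparing with $\varsigma=-1$, we see that $W_0(t)\le\nu$. Since $W_0\ge\kappa\gamma(1-\delta)$ on $[-1+\delta,0]$, it follows that $t<-1+\delta\le-1/2$. By the choice of $t$ and $\nu$,
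\[
W(x,u)-W(x,t)\ge\begin{cases}\kappa\nu\,v&\mbox{where }t<u\le0,\\ -1/(4C_1)&\mbox{where }u>0.\end{cases}
\]
In view of \eqref{absorb}, the expression in braces in \eqref{lin} is therefore at least
\[
\frac1{4C_1}|\{u>0\}\cap Q_r|+\kappa\nu\int_{Q_r\cap\{u\le0\}}v\ \ge\ c\int_{Q_\ell}v .
\]
So Lemma~\ref{linear} gives \eqref{key} with $p=1$.

\emph{Conclusion.} Let $\ell_1\ge\ell_*$, to be chosen, and
\[
S:=\sup_{\ell\ge\ell_1}\ \ell^{-n-s}\int_{Q_\ell}F .
\]
This is finite because $F\le4$. A dyadic decomposition shows that the last term of \eqref{key} is at most $CS\ell^{n-s}$ for $\ell\ge\ell_1$. Hence, for $\ell_1\le\ell\le R/4$,
\[
\ell^{-n-s}\int_{Q_\ell}F\le CS\Big(\frac{\Psi(\ell)}\ell+\ell^{-2s}\Big)\le\frac S2,
\]
provided $\ell_1$ is large enough, independently of $R$. For $\ell>R/4$ the left-hand side is at most $CR^{-s}$. Therefore $S\le CR^{-s}$, and in particular $\int_{Q_1}F\le CR^{-s}$.

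On the other hand, $u(0)\ge-\theta$ implies $v(0)\ge(1-\theta)/2$. By Lemma~\ref{holder}, $\int_{Q_1}F\ge c$. This is a contradiction for large $R$.
\end{proof}

\section{Planelike minimizers. Proofs of Theorem~\ref{main} and Proposition~\ref{poly}}\label{secmain}

We begin with the construction, which uses the minimal minimizers of~\cite{CdlL01,V04,CV17}.

\begin{proof}[Proof of Theorem~\ref{main}$(i)$]
Let $\Gamma:=\{k\in\tau\Z^n:\omega\cdot k=0\}$. In Steps 1--3 we assume that $\omega$ is rational and that $K=0$ for $|x-y|\ge\varrho$, for some $\varrho\ge1$.

\emph{Step 1: constrained minimizers.} For $N\in\N$, let $\Sigma_N$ be a cylinder with axis $\omega$ and bounded cross section that is a fundamental domain of $\R^n/N\Gamma$. For $N\Gamma$-periodic $u$, set
\[
\F_N(u):=N^{1-n}\big(\K(u;\Sigma_N,\R^n)+\PP(u;\Sigma_N)\big).
\]
This functional is invariant under $\tau\Z^n$, equals $\F_1$ on $\Gamma$-periodic functions, and satisfies
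\begin{equation}\label{submod}
\F_N(\min\{u,w\})+\F_N(\max\{u,w\})\le\F_N(u)+\F_N(w).
\end{equation}
For $M\in\N$, let $\A_N^M$ be the class of $N\Gamma$-periodic functions with values in $[-1,1]$ that equal $1$ on $\{\omega\cdot x\le-M\}$ and $-1$ on $\{\omega\cdot x\ge M\}$. Lipschitz functions in $\A_N^M$ have finite energy. Sequences of bounded energy are bounded in $H^s_{\rm loc}$, hence precompact in $L^1_{\rm loc}$ by~\cite[Theorem~7.1]{DPV12}. By Fatou's lemma, the minimizers of $\F_N$ in $\A_N^M$ form a nonempty compact set. Let $u_M$ be one of them with least integral over $\Sigma_N\cap\{|\omega\cdot x|<M\}$. By \eqref{submod}, $u_M$ lies below all the others.

Let $k\in\tau\Z^n$ with $\omega\cdot k\ge0$. Then $u':=u_M(\cdot+k)$ is the smallest minimizer in the translated class. That class contains $\min\{u_M,u'\}$, while $\max\{u_M,u'\}\in\A_N^M$. By \eqref{submod}, $\min\{u_M,u'\}$ is a minimizer in the translated class. Hence
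\begin{equation}\label{birk}
u_M(\cdot+k)\le u_M\qquad\mbox{for all }k\in\tau\Z^n\mbox{ with }\omega\cdot k\ge0 .
\end{equation}
In particular $u_M$ is $\Gamma$-periodic. So the minimum $c_M$ of $\F_N$ on $\A_N^M$ does not depend on $N$. It decreases to a limit $c_\infty$ as $M\to\infty$.

\emph{Step 2: removing the constraints.} Fix $k_0\in\tau\Z^n$ with $h:=\omega\cdot k_0>0$, and let $S_j:=\Sigma_1\cap\{jh\le\omega\cdot x<(j+1)h\}$. By \eqref{birk}, the integral of $u_M$ over $S_j$ is non-increasing in $j$, and it changes sign. We translate $u_M$ by a multiple of $k_0$ so that $\int_{S_{-1}}u_M\ge0\ge\int_{S_0}u_M$. A subsequence then converges almost everywhere to a function $u$ that satisfies these inequalities, \eqref{birk}, and $\F_1(u)\le c_\infty$.

The monotone limits $u_\pm:=\lim_{j\to\infty}u(\cdot\pm jk_0)$ exist. Since $\F_1(u)$ is finite, Fatou's lemma gives $\I(u_\pm;A)=0$ for all bounded $A$. So each of $u_\pm$ is one of the constants $1$ and $-1$. Our normalization forces $u_+=-1$ and $u_-=1$.

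\emph{Step 3: $u$ is a class~A minimizer.} Let $w:\R^n\to[-1,1]$ agree with $u$ outside a bounded open set $\Omega$ and have finite energy in $\Omega$. Take $N$ so large that the translates of $\Omega$ by $N\Gamma$ are at mutual distance greater than $\varrho$. Let $\tilde w:=u+\sum_{k\in N\Gamma}(w-u)(\cdot+k)$. The summands do not interact, so
\begin{equation}\label{unfold}
\F_N(\tilde w)-\F_N(u)=N^{1-n}\big(\E(w;\Omega)-\E(u;\Omega)\big).
\end{equation}
Given $\epsilon\in(0,1)$ and a large $M$, let $\alpha:=\frac\pi2\min\{1,\epsilon^{-1}(\omega\cdot x-M+\epsilon)_+\}$ and replace $\tilde w$ with $\tilde w-(1+\tilde w)\sin^2\alpha$. The new function equals $-1$ on $\{\omega\cdot x\ge M\}$. By \eqref{q2} with $\mu=1$ and $t=-1$, the value of $\F_N$ increases by at most
\[
C\epsilon+C_\epsilon\int_{\Sigma_N\cap\{|\omega\cdot x-M|<\varrho+1\}}(1+u),
\]
with constants independent of $M$, and $C$ independent of $\epsilon$. The integral tends to zero as $M\to\infty$, because $u_+=-1$. The symmetric operation near $\{\omega\cdot x=-M\}$ produces an element of $\A_N^M$. Letting $M\to\infty$ and then $\epsilon\to0$, we get $\F_N(\tilde w)\ge c_\infty\ge\F_N(u)$. By \eqref{unfold}, $u$ is a class~A minimizer. It is continuous and takes both signs, so it has a zero.

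\emph{Step 4: general kernels and directions.} For rational $\omega$, apply Steps 1--3 to the kernels $K\chi_{\{|x-y|<j\}}$. After lattice translations, each minimizer has a zero in $[0,\tau]^n$. Lemma~\ref{compact} gives a class~A minimizer of $\E$ that satisfies \eqref{birk} and has a zero in $[0,\tau]^n$. In particular, it is nontrivial.

If $\omega$ is not rational, note that $\Gamma^\perp$ is a subspace that is spanned by integer vectors and contains $\omega$. So there are rational unit vectors $\omega_j\in\Gamma^\perp$ with $\omega_j\to\omega$. We apply Lemma~\ref{compact} to the corresponding minimizers. The limit has a zero. It satisfies \eqref{birk}, since for $k\in\tau\Z^n$ the inequality $\omega\cdot k\ge0$ implies $\omega_j\cdot k\ge0$ for large $j$.
\end{proof}

The bounds on the width follow by counting the cubes that meet the interface, in the spirit of~\cite{CV17,CV18}.

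\begin{proof}[Proofs of Proposition~\ref{poly} and Theorem~\ref{main}$(ii)$]
Let $x_1,x_2$ be points with $u(x_1)\le\theta$ and $u(x_2)\ge-\theta$. We estimate $d:=\omega\cdot(x_2-x_1)$ from above. Let $N:=\lfloor d/(4\sqrt n\,\bar\tau)\rfloor$. We may assume that $N\ge1$, since otherwise $d<4\sqrt n\,\bar\tau$.

The slab $\{\omega\cdot x_1<\omega\cdot x<\omega\cdot x_2\}$ contains a cube $Q_{2N\bar\tau}(y_0)$. We divide it into $N^n$ cubes of the form $Q_{2\bar\tau}(y)$. Each $Q_{\bar\tau}(y)$ contains points $y_1\in x_1+\tau\Z^n$ and $y_2\in x_2+\tau\Z^n$. By the Birkhoff property,
\[
u(y_1)\le\theta\qquad\mbox{and}\qquad u(y_2)\ge-\theta .
\]
By continuity, $|u|\le\theta$ at some point of $Q_{\bar\tau}(y)$. Lemma~\ref{holder} and \eqref{W} then give $\PP(u;Q_{2\bar\tau}(y))\ge c_\theta>0$. Summing over the cubes and using \eqref{en}, we find that $X:=2N\bar\tau$ satisfies $c_\theta N^n\le CX^{n-1}\Psi(X)$. That is,
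\[
X/\Psi(X)\le C_\theta\,\bar\tau^{\,n}.
\]
So $d$ obeys the bound in Proposition~\ref{poly}.

Now assume \eqref{range} and one of \eqref{M}, \eqref{P}. If $\tau<R_\theta$, the bound just proved gives $d\le M_\theta$. If $\tau\ge R_\theta$, then $\bar\tau=\tau$, and we apply Theorem~\ref{dens} in $Q_\tau(y_1)$ and $Q_\tau(y_2)$. Both $\{u>0\}$ and $\{u<0\}$ then have measure at least $c_0\tau^n$ in $Q_{2\tau}(y)$. By Lemma~\ref{poinc}$(ii)$ and \eqref{range},
\[
\I(u;Q_{2\tau}(y))\ge c\,\tau^{n-1}\Psi(\tau),
\]
where $c$ depends on $\Theta$ but not on $\theta$. Summing, and using \eqref{en} and \eqref{Psi},
\[
c\,N^n\tau^{n-1}\Psi(\tau)\le C(N\tau)^{n-1}\Psi(N)\Psi(\tau).
\]
Hence $N/\Psi(N)$ is bounded, so $N$ is bounded, and $d\le M_0\tau$.

It remains to pass from $d$ to the width. Since $u\not\equiv1$, there are $\theta'\in(0,1)$ and $x_1$ with $u(x_1)\le\theta'$. The bound on $d$ at level $\theta'$ shows that $u<0$ when $\omega\cdot x$ is large. Likewise, since $u\not\equiv-1$, the function $u$ is positive somewhere. So, for every $\theta$, the sets $\{u\le\theta\}$ and $\{u\ge-\theta\}$ are nonempty. The numbers
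\[
a:=\inf\{\omega\cdot x:u(x)\le\theta\},\qquad b:=\sup\{\omega\cdot x:u(x)\ge-\theta\}
\]
are then finite, and $\wid_\theta(u,\omega)\le b-a$ satisfies the same bounds as $d$.
\end{proof}

\section{Media with wide interfaces. Proof of Theorem~\ref{sharp}}\label{secsharp}

In the first example, the potential has a trap at each lattice point. Far from the interface, the long-range pull of the phase $+1$ keeps $u$ slightly above $-1$. The trap amplifies this small excess, scale after scale, until it is of order one.

\begin{proof}[Proof of Theorem~\ref{sharp}$(i)$]
Here $K(x,y)=|x-y|^{-n-2s}$, and constants depend only on $n$ and $s$. We write
\[
\LL f(x):=\mathrm{P.V.}\int_{\R^n}Df\,K\,dy,\qquad\langle f,g\rangle:=\frac12\iint_{\R^{2n}}Df\,Dg\,K .
\]
Since $n>2s$, the fractional Hardy inequality holds (see~\cite{FS08}):
\begin{equation}\label{hardy}
\langle z,z\rangle\ge c_H\int_{\R^n}z^2|x|^{-2s}\,dx\qquad\mbox{for all }z\in H^s(\R^n).
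\end{equation}
It is convenient to use $v=1+u\in[0,2]$ as the unknown, and to write $V(x,v):=W(x,v-1)$.

\emph{Step 1: a profile.} Fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. Let $\alpha\in(0,1)$ be a small constant, fixed in Step 4. For $\rho=2^J$ with $J\in\N$, define
\[
g(x):=\sum_{j=1}^J\big(\zeta(2^{-j}x)-1\big),\qquad\varphi_0:=2^{\alpha g},\qquad\sigma:=\rho^{-\alpha}.
\]
Then $\sigma\le\varphi_0\le1$, with $\varphi_0=1$ in $B_1$ and $\varphi_0=\sigma$ outside $B_\rho$. In $B_\rho$ we have $|g+\log_2(1+|x|)|\le2$, so
\begin{equation}\label{size}
\tfrac14(1+|x|)^{-\alpha}\le\varphi_0\le4(1+|x|)^{-\alpha}\qquad\mbox{in }B_\rho .
\end{equation}
Since $|\LL\zeta|\le C(1+|x|)^{-n-2s}$, we have
\[
|\LL g|\le C\sum_{j\ge1}2^{jn}(2^j+|x|)^{-n-2s}\le C(1+|x|)^{-2s}.
\]
By convexity, $\LL\varphi_0\le\alpha(\log2)\,\varphi_0\,\LL g$. Also, $\varphi_0$ attains its minimum at every point outside $B_\rho$, so $\LL\varphi_0\le0$ there. Hence, with $C_1$ independent of $\alpha$ and $\rho$,
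\begin{equation}\label{Lphi}
\LL\varphi_0\le C_1\alpha\,\varphi_0\,(1+|x|)^{-2s}\chi_{B_\rho}.
\end{equation}

\emph{Step 2: the potential.} Let $V_0(v):=\epsilon_0\exp\big(-1/(v(2-v))\big)$ on $(0,2)$, extended by zero. For $\epsilon_0=\epsilon_0(\alpha)$ small, we have $V_0'(v)\le e^{-1/(4v)}$ on $(0,1]$, and
\begin{equation}\label{V0}
V_0'(v)\le\alpha\,v\,(v/4)^{2s/\alpha}\qquad\mbox{for }v\in(0,1].
\end{equation}
Let $\rho$ be the smallest power of $2$ with $\rho^\alpha\ge8n\log\tau$. Define $L$ by
\[
L^{2s}=\epsilon_1\tau^n\rho^{2s-n},
\]
where $\epsilon_1\in(0,1)$ is a small constant, fixed in Step 3. Then $L\ge\tau^{n/(2s)}(\log\tau)^{-C}$ for large $\tau$. Moreover, as $\tau\to\infty$,
\begin{equation}\label{par}
\rho\to\infty,\qquad\rho/\tau\to0,\qquad L^{2s}\sup_{(0,\sigma]}V_0'\to0 ,
\end{equation}
the last because the supremum is at most $\tau^{-2n}$. In particular $L/\tau\to\infty$.

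Fix a non-negative $\psi\in C_c^\infty((0,2))$ with $\psi'\le-1$ on $[1/4,1]$. Set
\begin{gather*}
A(x):=(2C_1+1)\,\alpha\,\varphi_0(x)(1+|x|)^{-2s}\chi_{B_\rho}(x),\\
V(x,v):=V_0(v)+\sum_{k\in\tau\Z^n}A(x-k)\,\varphi_0(x-k)\,\psi\Big(\frac{v}{\varphi_0(x-k)}\Big).
\end{gather*}
For large $\tau$ the balls $B_\rho(k)$ are disjoint. Thus $V$ is periodic and smooth in $v$, it vanishes for $v\notin(0,2)$, and it satisfies $V\ge V_0$ and $V+|V_v|\le C$. So $W$ has the stated properties.

Suppose by contradiction that a class~A minimizer has $\wid_{1/2}(u,\omega)<L$. After a lattice translation,
\begin{equation}\label{sides}
v<1/2\ \mbox{ in }B_{2L}\qquad\mbox{and}\qquad v>3/2\ \mbox{ in }\{\omega\cdot x<-4L\}.
\end{equation}

\emph{Step 3: a comparison function.} Let $H$ be a constant multiple of the Riesz potential $|\cdot|^{2s-n}*\zeta$, with $H\ge1$ in $B_1$. It is smooth and positive, with $\LL H\ge0$ and $H(x)\le C|x|^{2s-n}$. Define
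\[
\varphi(x):=\varphi_0(x)-\sigma\big(1-\zeta(x/L)\big)-\sigma\sum_{k\in\tau\Z^n,\ 0<|k|\le2L}H\Big(\frac{x-k}{\rho}\Big).
\]
Then $\varphi\le\varphi_0$ everywhere. Moreover $\varphi\le0$ outside $B_L$ and in each $B_\rho(k)$ with $k\ne0$. For $x\in B_\rho$, the sum is at most
\[
C\rho^{n-2s}\sum_{0<|k|\le2L}|k|^{2s-n}\le C\rho^{n-2s}\tau^{-n}L^{2s}=C\epsilon_1 .
\]
We choose $\epsilon_1$ so that this is at most $1/4$. Therefore
\begin{equation}\label{phi}
\tfrac34\varphi_0\le\varphi\le\varphi_0\ \mbox{ in }B_\rho,\qquad\LL\varphi\le\LL\varphi_0+C\sigma L^{-2s}\ \mbox{ in }\R^n .
\end{equation}

\emph{Step 4: the comparison.} Let $z:=(\varphi-v)_+$. This function vanishes outside $B_L$ and in all the traps $B_\rho(k)$ with $k\ne0$. We compare $v$ with $v+z=\varphi+(v-\varphi)_+$. The interaction energy changes by $2\langle v+z,z\rangle-\langle z,z\rangle$. We have $\langle\varphi,z\rangle=\int z\,\LL\varphi$ and, by \eqref{sides},
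\[
\langle(v-\varphi)_+,z\rangle=-\iint_{\R^{2n}}z(x)\,(v-\varphi)_+(y)\,K\le-cL^{-2s}\int z .
\]
So the minimality of $u$ gives
\begin{equation}\label{cmp}
\langle z,z\rangle+2cL^{-2s}\int z\le\int_{\{z>0\}}G,\qquad G:=2z\,\LL\varphi+V(x,\varphi)-V(x,\varphi-z).
\end{equation}

In $\{z>0\}\setminus B_\rho$ we have $V=V_0$ and $0\le\varphi-z<\varphi\le\sigma$. By \eqref{Lphi}, \eqref{par} and \eqref{phi}, $G\le o(1)L^{-2s}z$ there, as $\tau\to\infty$.

In $\{z>0\}\cap B_\rho$, inequalities \eqref{size} and \eqref{V0} give $V_0'\le\alpha\varphi_0(1+|x|)^{-2s}$ on $[0,\varphi_0(x)]$. With \eqref{Lphi} and \eqref{phi}, we obtain
\[
G\le C\sigma L^{-2s}z+A\,\Big[z+\varphi_0\,\psi\Big(\frac{\varphi}{\varphi_0}\Big)-\varphi_0\,\psi\Big(\frac{\varphi-z}{\varphi_0}\Big)\Big].
\]
If $z\le\varphi_0/2$, both arguments of $\psi$ lie in $[1/4,1]$, and the bracket is non-positive. If $z>\varphi_0/2$, the bracket is at most $(1+\|\psi'\|_\infty)z$, and $A\le2(2C_1+1)\alpha z|x|^{-2s}$. In both cases
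\[
G\le o(1)L^{-2s}z+C_2\,\alpha\,z^2|x|^{-2s},
\]
with $C_2$ independent of $\alpha$. We fix $\alpha<c_H/C_2$. For large $\tau$, \eqref{cmp} and \eqref{hardy} then force $z=0$. Hence $v\ge\varphi\ge3/4$ in $B_1$, which contradicts \eqref{sides}.
\end{proof}

\begin{remark}
Two-sided polynomial bounds on $W$ cannot replace \eqref{M} or \eqref{P} either. Indeed, Steps 3 and 4 use $V_0$ and $\rho$ only through \eqref{V0} and \eqref{par}. These also hold for
\[
V_0(v)=\epsilon_0\big(v(2-v)\big)_+^m,\qquad m=2+2s/\alpha,\qquad\tau^{1-\epsilon}\le\rho<2\tau^{1-\epsilon},
\]
where $\epsilon>0$ satisfies $(1-\epsilon)(n+\alpha)>n$. By \eqref{size}, $A\varphi_0\le C\varphi_0^m$. So $W$ is now comparable to $(1-r^2)^m$ on $[-1,1]$, uniformly in $\tau$. Yet every class~A minimizer has width at least $L\ge c\,\tau^{1+\epsilon(n-2s)/(2s)}$.
\end{remark}

In the second example, the medium contains long tubes that are too expensive for the interface to cut.

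\begin{proof}[Proof of Theorem~\ref{sharp}$(ii)$]
Here constants may depend on $N$. Let $I$ be the segment from $0$ to $(N+3)e_1+\frac12e_2$. Its translates by $\Z^n$ are pairwise disjoint. So there is $\delta\in(0,1/4)$ such that the translates by $\tau\Z^n$ of the convex set
\[
T:=\{x:\dist(x,\tau I)<\delta\tau\}
\]
are at mutual distance at least $\delta\tau$. By taking $\Theta_N$ large, we may assume that $\delta\tau\ge1$. Set $K(x,y):=|x-y|^{-n-2s}$ if $|x-y|<\xi$ or if $x$ and $y$ lie in the same translate of $T$. Set $K(x,y):=0$ otherwise.

Suppose that a class~A minimizer has $\wid_{1/2}(u,e_1)<N\tau$. After a lattice translation, $u>1/2$ in $\{x_1<\tau\}$ and $u<-1/2$ in $\{x_1>(N+2)\tau\}$. Each of these half-spaces contains a ball of radius $\delta\tau$ that lies in $T$. The kernel is not truncated on $T\times T$, so Lemma~\ref{poinc}$(ii)$ gives
\[
\I(u;T)\ge c\,\tau^{n-1}\Psi(\tau).
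\]

Now let $\alpha:=\frac\pi2(1-\dist(\cdot,T))_+$, and compare $u$ with $u-(1+u)\sin^2\alpha$, which equals $-1$ in $T$. By \eqref{q2} with $\mu=1$ and $t=-1$,
\[
\I(u;T)\le|\{0<\dist(\cdot,T)<1\}|+4\iint_{\R^{2n}}|D\alpha|^2K .
\]
Since $\alpha$ is constant on each tube, only pairs with $|x-y|<\xi$ contribute to the integral. Moreover,
\[
\int_{\R^n}|\alpha(x+h)-\alpha(x)|^2\,dx\le C\min\{1,|h|\}\,|h|\,\|\nabla\alpha\|_{L^1}\le C\tau^{n-1}\min\{|h|,|h|^2\}.
\]
Thus $\I(u;T)\le C\tau^{n-1}\Psi(\xi)$. The two bounds give $\Psi(\tau)\le C\Psi(\xi)$, which is false if $\Theta_N$ is large enough.
\end{proof}

\end{document}
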